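# Removable singularities of surfaces with square-integrable mean curvature, and the sharp threshold for a conformal puncture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the compact singular sets across which a weak immersion of a disk extends, after reparametrization, as a branched $W^{2,2}$ conformal immersion. In particular, an immersed punctured disk with $H\in L^2$ extends whenever it has a limit at the puncture. No bound on the area, the gradient or the second fundamental form is needed. The same holds for any singular set whose limit set has $\mathcal H^{1/10}$-measure zero. We also find the exact integrability of $H$, below $L^2$, that forces a puncture to be conformally a point.

## 1. Introduction

Let $D_R\subset\mathbb C$ be the open disk of radius $R$, and let $D=D_1$. Let $K\subset D$ be compact with $D\setminus K$ connected, and put $M=\overline D\setminus K$.

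A *weak immersion* of $M$ is a map $f\in (W^{2,2}_{loc}\cap W^{1,\infty}_{loc})(D_R\setminus K,\mathbb R^n)$, for some $R>1$, whose metric $g=df\otimes df$ is uniformly positive definite a.e. on each compact set. Smooth immersions are examples. We write $\mu$, $\nabla$, $A$ and $H=\Delta_gf$ for the area measure, gradient, second fundamental form and mean curvature vector. The quantities $|df|$, $|d\eta|$ and $dx$ are Euclidean.

A *$W^{2,2}$ conformal immersion* is a $W^{2,2}_{loc}$ map with metric $e^{2u}|dz|^2$, where $u\in L^\infty_{loc}$. A *branched* $W^{2,2}$ conformal immersion is such a map off a finite set, with finite area and finite $\int|A|^2d\mu$ near that set.

### Previous results

For $K=\{0\}$ and $f$ continuous at $0$, the conformal structure extends across $0$ if $H=0$ (Osserman [O]) or if $H$ is bounded (Gulliver [Gu]). Kuwert and Li [KL], building on Müller and Šverák [MS], showed that a puncture with finite area and $A\in L^2$ is a branch point. They assume that the puncture is already conformally a point.

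The strongest results I know that determine the conformal type from integral curvature bounds are those of Chen and Li [CL].

* **[CL, Theorem 2.1].** Suppose that $f$ is a smooth immersion, $f(z)\to0$ as $z\to0$, $H\in L^2$, and $\mu(\{|f|<r_k\})=o(r_k)$ for some $r_k\to0$. Then the puncture is conformally a point.
* **[CL, Theorem 3.10].** Suppose that $f$ is a weak immersion with $df\in L^\infty$ and $A\in L^2$. Then a reparametrization of $f$ extends across $0$ as a branched $W^{2,2}$ conformal immersion.

Mosca [Mo] determines the conformal type from metric hypotheses instead of curvature bounds. For minimal submanifolds, the removal of larger sets was studied by Harvey and Lawson [HL]. Sets of zero length are removed from minimal surfaces in [PR, Lemma 5.1] and [Di], under hypotheses that supply quadratic area bounds.

### New results

Call $K$ **removable for $f$** if there are a compact set $K'\subset D$ with $\mathcal H^1(K')=0$ and a homeomorphism $\phi:\overline D\setminus K'\to M$, conformal for $g$ in the interior, such that $f\circ\phi$ extends to a branched $W^{2,2}$ conformal immersion of $D$. Then $\mu(M)$ and $\int_M|A|^2d\mu$ are finite.

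A *cut-off* is a Lipschitz function $\eta:\overline D\to[0,1]$ that vanishes near $K$. Say that $K$ has **zero $f$-length** if there are cut-offs $\eta_j$ with
$$\eta_j\to1\ \text{ a.e. on }M,\qquad \int_M|\nabla\eta_j|\,d\mu\to0 .$$

**Theorem A.** *Let $f$ be a weak immersion of $M$. Then $K$ is removable for $f$ if and only if $\int_M|H|^2d\mu<\infty$ and $K$ has zero $f$-length.*

The *limit set* $E$ of $f$ consists of all limits of sequences $f(x_k)$ with $\operatorname{dist}(x_k,K)\to0$.

**Theorem B.** *Let $f$ be a weak immersion of $M$ with $\int_M|H|^2d\mu<\infty$. Then $K$ is removable for $f$ in each of the following cases:*

* (a) *$f$ is bounded and $\mathcal H^{1/10}(E)=0$;*
* (b) *$df\in L^\infty(M)$ and $\mathcal H^1(K)=0$;*
* (c) *$df\in L^2(M,dx)$ and $K$ has zero logarithmic capacity.*

Case (a) assumes nothing about the area of $f$ or the size of $K$, and it allows limit sets of positive capacity.

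**Corollary.** *Let $f$ be a weak immersion of $\overline D\setminus\{0\}$ with $H\in L^2(\mu)$. Suppose that $f$ has a limit at $0$, or that $df\in L^2(dx)$. Then the area is finite and $A\in L^2(\mu)$. Moreover, there is a homeomorphism $\phi$ of $\overline D$ fixing $0$ such that $f\circ\phi$ is a branched $W^{2,2}$ conformal immersion of $D$, with $0$ as its only possible branch point.*

This contains both theorems of Chen and Li. It removes the area and smoothness hypotheses from the first and strengthens its conclusion to that of the second. In the second, it replaces $A\in L^2$ by $H\in L^2$, and $df\in L^\infty$ by $df\in L^2$.

For the conformal type alone, less than $H\in L^2$ is needed. A *weight* is a convex $C^1$ function $\omega:[0,\infty)\to(0,\infty)$ that tends to $0$ at infinity and satisfies $|\omega'|\le\omega/2$. Put
$$\mathcal W_\omega(f)=\int_{M\cap\{|H|\ge1\}}|H|^2\,\omega(\log|H|)\,d\mu .$$

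**Theorem C.** *Let $\omega$ be a weight and let $K=\{0\}$.*

1. *Suppose $\int_0^\infty\sqrt{|\omega'|}\,dt=\infty$. If a weak immersion $f$ has a limit at $0$ and $\mathcal W_\omega(f)<\infty$, then $(D\setminus\{0\},g)$ is conformal to the punctured disk.*
2. *Suppose $\int_0^\infty\sqrt{|\omega'|}\,dt<\infty$. Then there is $f\in C^\infty(\mathbb C,\mathbb R^3)$, immersed away from $0$, with $\mathcal W_\omega(f)<\infty$, such that $(D\setminus\{0\},g)$ is not conformal to the punctured disk. The integral remains finite with $|A|$ in place of $|H|$. Also $f(0)=0$ and $\mu(\{|f|<r\})=O(r^2\log^2r)$.*

For example, take $\omega(t)=(t+T)^{-1}\log^{-b}(t+T)$ with $b\ge0$ and $T$ large. Then the condition
$$\int_M\frac{|H|^2}{\log(10+|H|)\,\big(\log\log(10+|H|)\big)^b}\,d\mu<\infty$$
forces a continuous puncture to be conformally a point **if and only if $b\le2$**. In particular, no condition $A\in L^p$ with $p<2$ suffices, even together with the area and Lipschitz hypotheses of [CL].

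In Theorem B, the size condition in (b) is necessary for $f(z)=z$. The exponent in (c) cannot be lowered, as the cylinder $re^{i\theta}\mapsto(e^{i\theta},r)$ from [CL] shows. I do not claim that $1/10$ is optimal in (a). It cannot be raised above $1$, and I leave open whether $\mathcal H^1(E)=0$ suffices.

## 2. Preliminaries

We use the following known results.

**(F1) Isothermal charts** ([CL, §§3.2–3.3], [R]). A weak immersion has local charts, bi-Lipschitz and of class $W^{2,2}$, in which it is a $W^{2,2}$ conformal immersion. These charts define a complex structure.

**(F2) The Müller–Šverák estimate** ([MS, Corollary 3.5.7], applied after reflection across the boundary as in [KL, §2.1]). There are $\varepsilon_0,C>0$ with the following property. If $B$ is a disk and $G\in W^{1,2}(B,\mathbb{CP}^{n-1})$ satisfies $\int_B|dG|^2dx\le\varepsilon_0$, then $\Delta\psi=*G^*\omega_{FS}$ has a solution in $B$ with $\|\psi\|_\infty\le C$. Here $\omega_{FS}$ is the Fubini–Study form.

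**(F3) Branch points** ([KL, Theorem 3.1]). A branched $W^{2,2}$ conformal immersion is of class $W^{2,2}$ across each exceptional point $z_0$. Its metric there is $|z-z_0|^{2m}e^{2u}|dz|^2$, with an integer $m\ge0$ and $u\in C^0\cap W^{1,2}$.

**(F4) Gehring's lemma** ([Gi, Chapter V]). If $w\in L^2_{loc}$ and $\|w\|_{L^2(B)}\le C\rho^{-1}\|w\|_{L^1(2B)}$ for all disks $B$ of sufficiently small radius $\rho$, then $w\in L^q_{loc}$ for some $q>2$.

**(F5) Capacity and length** ([EG, §5.6.3]). Let $S$ be a compact subset of an open set $N\subset\mathbb C$. Suppose that a sequence of locally Lipschitz functions, each vanishing near $S$, converges to $1$ in $W^{1,1}_{loc}(N)$. Then $S$ has zero $1$-capacity, so $\mathcal H^1(S)=0$.

**Lemma 1.** *For every weak immersion of $M$ there are a compact set $K'\subset D$ and a homeomorphism $\phi:\overline D\setminus K'\to M$ that is conformal and locally bi-Lipschitz in the interior. If $K$ is a point, then $K'$ is nonempty and connected.*

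*Proof.* By (F1) and Koebe's theorem on planar Riemann surfaces, there is a conformal embedding $\psi:(D_R\setminus K,g)\to\widehat{\mathbb C}$. Its image is a neighbourhood of the Jordan curve $\psi(\partial D)$. Hence the connected sets $\psi(D\setminus K)$ and $\psi(D_R\setminus\overline D)$ lie on different sides of this curve.

Let $U$ be the side containing the first set. Then $U\setminus\psi(D\setminus K)=\overline U\setminus\psi(D_R\setminus K)$ is compact. Take $\phi$ to be $\psi^{-1}$ composed with a Riemann map $\overline D\to\overline U$. If $K$ is a point, then $D\setminus K'$ is doubly connected, which gives the last assertion. ∎

For a locally Lipschitz vector field $X$ on $\mathbb R^n$, set
$$LX=\operatorname{div}_g(X\circ f)+H\cdot X(f),\qquad\text{where }\operatorname{div}_gY=g^{ij}\partial_iY\cdot\partial_jf .$$
Then $|\operatorname{div}_g(X\circ f)|\le2\operatorname{Lip}X$. Regard $\nabla\zeta$ as a tangent vector in $\mathbb R^n$. The equation $\Delta_gf=H$ gives
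$$\int\zeta\,LX\,d\mu=-\int\nabla\zeta\cdot X(f)\,d\mu\tag{1}$$
for every Lipschitz $\zeta$ with compact support in $D\setminus K$.

We will use
$$Z_{a,r}(y)=\frac{y-a}{|y-a|^2+r^2},\qquad k_{a,r}=\frac{2r^2}{(|f-a|^2+r^2)^2}.$$
Differentiation gives $\operatorname{div}_g(Z_{a,r}\circ f)=k_{a,r}+2|Z_{a,r}^\perp|^2$, where $\perp$ denotes the normal part. Since $H$ is normal and $|Z_{a,r}|\le1/r$,
$$LZ_{a,r}\ge k_{a,r}-\min\big(|H|^2,\ |H|/r\big).\tag{2}$$

The next lemma contains the Michael–Simon inequality. We give Simon's short proof (see [T]), which applies to weak immersions.

**Lemma 2.** *Let $\zeta\ge0$ be Lipschitz with compact support in $D\setminus K$, and put $I(\zeta)=\int(|\nabla\zeta|+|H|\zeta)\,d\mu$. Then*
$$\int\frac{\zeta}{|f-a|}\,d\mu\le I(\zeta)\quad\text{for all }a\in\mathbb R^n,\qquad 2\pi\int\zeta^2d\mu\le I(\zeta)^2 .$$

*Proof.* The field $X=(y-a)(|y-a|^2+r^2)^{-1/2}$ has $|X|\le1$ and $\operatorname{div}_g(X\circ f)\ge(|f-a|^2+r^2)^{-1/2}$. Apply (1) and let $r\to0$ to get the first inequality.

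Applying (1) to $Z_{a,r}$ gives
$$\int\zeta\, k_{a,r}\,d\mu\le\int\frac{|\nabla\zeta|+|H|\zeta}{|f-a|}\,d\mu .$$
Take $a=f(x)$, where $x$ is a point of differentiability of $f$ and a Lebesgue point of $df$. Rescaling at $x$ shows that the lower limit of the left side as $r\to0$ is at least
$$\zeta(x)\int_{\mathbb R^2}\frac{2\,dy}{(1+|y|^2)^2}=2\pi\zeta(x).$$
Multiply by $\zeta(x)$, integrate in $x$, and use Fubini's theorem and the first inequality. ∎

In particular, $f^{-1}(a)$ is a null set for every $a$.

## 3. A regularity result for $\bar\partial$

Let $\langle\cdot,\cdot\rangle$ be the Hermitian product on $\mathbb C^n$, linear in the first variable.

**Proposition 3.** *Let $q>2$, and let $w\in L^q_{loc}(D,\mathbb C^n)$ be not identically zero. Suppose that*
$$\bar\partial w=\Omega w,\qquad\langle\Omega w,w\rangle=0,$$
*where $\Omega\in L^2(D)$ is matrix-valued. Then $w\ne0$ a.e. and $[w]\in W^{1,2}_{loc}(D,\mathbb{CP}^{n-1})$. Outside a locally finite subset of $D$, we have $\log|w|\in L^\infty_{loc}$ and $w\in W^{1,2}_{loc}$.*

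Step 1 below is a version of the Carleman–Bers–Vekua similarity principle. A related theory for $L^2$ potentials and surfaces in $\mathbb R^4$ is developed in [OS].

*Proof.* **Step 1: factorization.** Fix $s\in[4,\infty)$ with $1/s+1/q\le1/2$. The Cauchy transform $T$ satisfies $\bar\partial T=\mathrm{id}$, and it is bounded from $L^p(\mathbb C)$ to $L^s(\mathbb C)$ when $1/p=1/2+1/s$.

Given $z_0\in D$, choose a disk $B\Subset D$ centred at $z_0$ on which $\|\Omega\|_{L^2(B)}$ is small. The contraction principle in $L^s(B)$ solves the matrix equations
$$P=\mathrm{Id}+T(1_B\Omega P),\qquad Q=\mathrm{Id}-T(1_BQ\Omega).$$
The solutions depend continuously on $\Omega\in L^2(B)$. The same formulas extend $P$ and $Q$ to $\mathbb C$, with limit $\mathrm{Id}$ at infinity.

By the choice of $s$, mollification justifies the product rule for $QP$ and for $Qw$. Thus $QP$ is entire, so $QP=\mathrm{Id}$. Likewise $h=Qw$ is holomorphic in $B$, and $w=Ph$.

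Hence, near each point, either $w=0$ a.e. or $w\ne0$ a.e. By connectedness the second alternative holds everywhere. Write $h=(z-z_0)^mh_0$, where $h_0$ has no zero on the closure of a smaller concentric disk $B'$. Put $v=Ph_0$. Then $w=(z-z_0)^mv$ and $\langle\Omega v,v\rangle=0$.

**Step 2: an identity.** For a smooth, nowhere zero, $\mathbb C^n$-valued map $V$, put
$$a=\frac{\langle\partial V,V\rangle}{|V|^2},\quad b=\frac{\langle\bar\partial V,V\rangle}{|V|^2},\quad e'=\frac{|\partial V|^2}{|V|^2}-|a|^2,\quad e''=\frac{|\bar\partial V|^2}{|V|^2}-|b|^2 .$$
Both $e'$ and $e''$ are nonnegative. For $G=[V]$, the functions $e'+e''$ and $e'-e''$ are fixed nonzero multiples of $|dG|^2$ and $*G^*\omega_{FS}$, respectively. Differentiation gives $\bar\partial\log|V|^2=b+\bar a$ and $\bar\partial a-\partial b=e'-e''$. Therefore
$$\Delta\log|V|=2(e'-e'')+4\operatorname{Re}\partial b.\tag{3}$$

**Step 3: finite energy.** Choose $\Omega_k\in C_c^\infty(B)$ converging to $\Omega$ in $L^2(B)$. The corresponding $P_k$ and $Q_k=P_k^{-1}$ are smooth by elliptic regularity. They converge to $P$ and $Q$ in $L^s(B)$ and, along a subsequence, a.e.

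On $B'$ the maps $v_k=P_kh_0$ are smooth and satisfy
$$\bar\partial v_k=\Omega_kv_k,\qquad |v_k|\le C|P_k|,\qquad |v_k|^{-1}\le C|Q_k| .$$
Thus $\log|v_k|$ is bounded in $L^s(B')$, and it converges to $\log|v|$ a.e. and in $L^1(B')$.

Use the notation of Step 2 with $V=v_k$. Then $e_k''\le|\Omega_k|^2$. Since $\langle\Omega v,v\rangle=0$, dominated convergence gives
$$b_k=\langle\Omega_kv_k,v_k\rangle/|v_k|^2\to0\quad\text{in }L^2(B').$$
Testing (3) with nonnegative functions in $C_c^\infty(B')$ now shows that $e_k'$ is bounded in $L^1_{loc}(B')$. So $G_k=[v_k]$ is bounded in $W^{1,2}_{loc}(B')$. Its a.e. limit $[v]=[w]$ therefore lies in $W^{1,2}_{loc}(B')$.

**Step 4: bounds for $|w|$.** Pass to a subsequence for which $|dG_k|^2dx$ converges to a Radon measure $\lambda$ on $B'$. The points $z$ with $\lambda(\{z\})\ge\varepsilon_0$ form a locally finite set. Every other point lies in a disk $B''\Subset B'$ with $\lambda(\overline{B''})<\varepsilon_0$.

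For large $k$, (F2) gives uniformly bounded functions $\psi_k$ on $B''$ with $\Delta\psi_k=2(e_k'-e_k'')$. Let $\psi$ be a weak-$*$ limit of a subsequence. By (3) and $b_k\to0$, the function $\log|v|-\psi$ is harmonic. Hence $\log|v|\in L^\infty_{loc}(B'')$.

It follows that $\log|w|$ is locally bounded in a punctured neighbourhood of $z_0$. There $\bar\partial w\in L^2_{loc}$, so $w\in W^{1,2}_{loc}$. Since $z_0$ was arbitrary, the proposition follows. ∎

## 4. Proof of Theorem A

**Sufficiency.** Take $K'$ and $\phi$ from Lemma 1. Write $f$ and $\eta_j$ for $f\circ\phi$ and $\eta_j\circ\phi$. Extended by zero, each $\eta_j$ is locally Lipschitz in $D$ and vanishes near $K'$.

On $D\setminus K'$ define
$$w=\partial f,\qquad\Omega\xi=\tfrac12\langle\xi,w\rangle H,$$
and extend both by zero on $K'$. On $D\setminus K'$ we have $g=2|w|^2|dz|^2$ and $\bar\partial w=\frac12|w|^2H=\Omega w$. Since $H$ is normal, $\langle\Omega w,w\rangle=0$. The hypotheses become
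$$\int_D|\Omega|^2dx=\frac18\int|H|^2d\mu<\infty,\qquad\int_D|w|\,|d\eta_j|\,dx\to0.\tag{4}$$

*Higher integrability.* Let $\zeta\in C_c^\infty(D)$ with $0\le\zeta\le1$, and suppose that $\int_{\operatorname{spt}\zeta\setminus K'}|H|^2d\mu\le1$. Lemma 2 and the Cauchy–Schwarz inequality give
$$(\sqrt{2\pi}-1)\,\|\zeta\eta_j\|_{L^2(\mu)}\le\int|\nabla\zeta|\,d\mu+\int|\nabla\eta_j|\,d\mu .$$
By Fatou's lemma,
$$\|\zeta w\|_{L^2(dx)}\le C\int|w|\,|d\zeta|\,dx.\tag{5}$$

First take $\zeta$ equal to $1$ near $K'$ and supported in a small neighbourhood of $K'$. The right side of (5) is then finite, so $w\in L^2_{loc}(D)$. Next take $\zeta$ equal to $1$ on a small disk $B$ of radius $\rho$, supported in $2B$, with $|d\zeta|\le2/\rho$. This is allowed by the absolute continuity of $\int|\Omega|^2dx$. Then (5) and (F4) give $w\in L^q_{loc}(D)$ for some $q>2$.

*The equation across $K'$.* In $D$ we have $\bar\partial(\eta_jw)=\eta_j\Omega w+w\,\bar\partial\eta_j$. By (4) and dominated convergence, $\bar\partial w=\Omega w$ in all of $D$.

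Proposition 3 now applies. Since $w\ne0$ a.e., the set $K'$ has Lebesgue measure zero. The exceptional set $S$ of the proposition can be taken inside $K'$, so it is finite.

*The extension.* Since $\bar\partial w$ is real, the form $2\operatorname{Re}(w\,dz)$ is closed. It equals $dF$ for some $F\in W^{1,2}_{loc}(D,\mathbb R^n)$. After adding a constant, $F=f$ on the connected set $D\setminus K'$.

By Proposition 3, $F$ is a $W^{2,2}$ conformal immersion of $D\setminus S$. Its area is locally finite in $D$, because $w\in L^2_{loc}(D)$. Its Gauss map is $[w]$, up to conjugation, so $|A|^2d\mu$ is a constant multiple of $|d[w]|^2dx$. This measure is also locally finite in $D$. Thus $F$ is a branched $W^{2,2}$ conformal immersion.

Finally, $|w|$ is locally bounded below on $D\setminus S$. By (4), $\eta_j\to1$ in $W^{1,1}_{loc}(D\setminus S)$. By (F5), every compact subset of $K'\setminus S$ is $\mathcal H^1$-null. Hence $\mathcal H^1(K')=0$.

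**Necessity.** In any coordinates,
$$|\nabla\eta|\,d\mu=|\partial_1\eta\,\partial_2f-\partial_2\eta\,\partial_1f|\,dx\le|df|\,|d\eta|\,dx.\tag{6}$$
A compact set of zero length can be covered by finitely many open disks $B_i$, centred on the set, with $\sum r_i$ arbitrarily small. The function
$$\eta=\min\Big(1,\ \min_i\operatorname{dist}(\cdot,B_i)/r_i\Big)\tag{7}$$
vanishes near the set, equals $1$ outside $\bigcup2B_i$, and satisfies $\int|d\eta|\,dx\le3\pi\sum r_i$.

Suppose that $K$ is removable, with extension $F$. Then $H\in L^2(M)$ by definition, and $dF$ is bounded near $K'$ by (F3). Apply (6) and (7) to $F$ and $K'$, and transfer the functions $\eta$ to $M$ by $\phi$. This shows that $K$ has zero $f$-length. ∎

## 5. Proof of Theorem B

By Theorem A it suffices to show that $K$ has zero $f$-length. In case (b) this follows from (6) and (7). In case (c) there are cut-offs $\eta_j\to1$ a.e. with $\|d\eta_j\|_{L^2}\to0$, and we use (6) and the Cauchy–Schwarz inequality.

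For (a) we must bound the area near $E$. If $E$ is a point, one can use a radial field in (1), since cutting it off near its centre produces a term of favourable sign (compare [CL, Corollary 2.4]). For general $E$ we construct a field that is exactly radial on each ball of a suitable cover.

**Lemma 4.** *Let $E\subset\mathbb R^n$ be compact with $\mathcal H^{1/10}(E)=0$, and let $0<\delta<1$. There are finitely many disjoint closed balls $B_i=\overline B(a_i,r_i)$ whose interiors cover $E$, and Lipschitz vector fields $W_i$, with the following properties. Put $m_i=r_i^{1/2}$ and $Z_i=Z_{a_i,r_i}$. Then*

1. $\sum m_i\le\delta$;
2. *$W_i=0$ outside $2B_i$, and $\operatorname{Lip}W_i\le m_i/(30r_i^2)$;*
3. *the field $X=\sum_j(m_jZ_j-W_j)$ equals $m_iZ_i$ on $B_i$, for each $i$.*

Note that property 2 implies $|W_i|\le m_i/(15r_i)$.

*Proof.* **The cover.** Write $\sigma_i=r_i^{1/10}$. Consider the finite families of closed balls whose interiors cover $E$ and which satisfy $\sum\sigma_i\le\delta$. Choose one with the fewest members. Property 1 holds because $m_i=\sigma_i^5\le\sigma_i$. Minimality gives:

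$(*)$ If a closed ball of radius $\rho$ contains the balls $B_l$, $l\in J$, where $|J|\ge2$, then $\rho>(\sum_{l\in J}\sigma_l)^{10}$.

Suppose that $j\ne i$, $r_j\le r_i$, and $2B_j$ meets $B_i$. Then $\overline B(a_i,r_i+3r_j)$ contains $B_i$ and $B_j$. But $r_i+3r_j\le\sigma_i^{10}+10\sigma_i^9\sigma_j\le(\sigma_i+\sigma_j)^{10}$, which contradicts $(*)$. Thus
$$2B_j\cap B_i=\emptyset\qquad\text{whenever }j\ne i\text{ and }r_j\le r_i.\tag{8}$$
In particular, the balls are disjoint.

**Interaction between balls.** Fix $i$. For $j\ne i$ put $d_j=\operatorname{dist}(a_j,B_i)$, so that $d_j>r_j$. We claim that
$$\sum_{j\ne i}m_j\Big(\frac1{d_j}+\frac{r_i}{d_j^2}\Big)\le\frac{m_i}{60\,r_i}.\tag{9}$$
Both $(*)$ and (9) are scale invariant, so assume $r_i=1$. List the other balls in order of increasing $d_j$. Let $S_j$ be the sum of the $\sigma_l$ in this list, up to and including $\sigma_j$.

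The ball $\overline B(a_i,1+2d_j)$ contains $B_i$ and all the balls counted in $S_j$. By $(*)$, $2d_j\ge(1+S_j)^{10}-1$. The binomial expansion gives
$$2d_j\ge210\,S_j^4(1+S_j^2),\qquad 2d_j\ge S_j^2(45+120S_j).$$
Also $m_j\le\sigma_jS_j^4$. Hence the left side of (9) is at most $\sum_j\sigma_j\varphi(S_j)$, where
$$\varphi(S)=\frac1{105(1+S^2)}+\frac4{(45+120S)^2}.$$
Since $\varphi$ is decreasing, this sum is at most
$$\int_0^\infty\varphi(S)\,dS=\frac\pi{210}+\frac1{1350}<\frac1{60}.$$
This proves (9).

**The corrections.** Now order the balls so that $r_1\ge r_2\ge\cdots$. Suppose that $W_1,\dots,W_{i-1}$ have been constructed with property 2. Put
$$Y_i=\sum_{j\ne i}m_jZ_j-\sum_{j<i}W_j,\qquad\|Y\|_i=\sup_{B_i}|Y|+r_i\operatorname{Lip}(Y|_{B_i}).$$

We have $|Z_j(y)|\le|y-a_j|^{-1}$, and the derivative of $Z_j$ has operator norm at most $|y-a_j|^{-2}$. So $\|Z_j\|_i\le d_j^{-1}+r_id_j^{-2}$. If $W_j$ does not vanish identically on $B_i$, then $d_j\le2r_j$, and property 2 gives $\|W_j\|_i\le m_j(d_j^{-1}+r_id_j^{-2})$. By (9),
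$$\|Y_i\|_i\le m_i/(30r_i).$$

The map equal to $Y_i$ on $B_i$ and to $0$ outside $2B_i$ therefore has Lipschitz constant at most $m_i/(30r_i^2)$. Let $W_i$ be an extension to $\mathbb R^n$ with the same constant, given by Kirszbraun's theorem. By (8), the later fields $W_j$, $j>i$, vanish on $B_i$. So $X=m_iZ_i+Y_i-W_i=m_iZ_i$ on $B_i$. ∎

**Proof of case (a).** Since $f$ is bounded, $E$ is compact, and each neighbourhood of $E$ contains $f(x)$ for all $x$ sufficiently close to $K$. Take $X$ from Lemma 4.

On $f^{-1}(2B_i)$ we have $k_{a_i,r_i}\ge2/(25r_i^2)$ and
$$|LW_i|\le\frac{m_i}{15r_i^2}+\frac{m_i|H|}{15r_i}\le\Big(\frac1{15}+\frac1{900}\Big)\frac{m_i}{r_i^2}+m_i|H|^2 .$$
Elsewhere $LW_i=0$. Since $\frac2{25}-\frac1{15}-\frac1{900}>\frac1{100}$, inequality (2) yields
$$LX\ge\frac1{100}\sum_i\frac{m_i}{r_i^2}\,1_{f^{-1}(2B_i)}-2\delta|H|^2.\tag{10}$$
Also $|X(y)|\le2\sum_im_i/|y-a_i|$.

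Fix $\chi\in C_c^\infty(D)$, independent of $\delta$, with $0\le\chi\le1$ and $\chi=1$ near $K$. Choose a smooth function $\theta:\mathbb R^n\to[0,1]$ that vanishes near $E$, equals $1$ outside $\bigcup B_i$, and is a nondecreasing function of $|y-a_i|$ on each $B_i$.

By property 3, the gradient of $\theta$ is everywhere a nonnegative multiple of $X$. Hence $\nabla(\theta\circ f)\cdot X(f)\ge0$. The function $\zeta=\chi\cdot(\theta\circ f)$ has compact support in $D\setminus K$, so (1) gives
$$\int\zeta\,LX\,d\mu\le\int|\nabla\chi|\,|X(f)|\,d\mu\le C\delta.\tag{11}$$
The last step is the first inequality of Lemma 2, applied to a fixed function that dominates $|\nabla\chi|$. Here and below, $C$ does not depend on $\delta$.

Let $N_i=f^{-1}(2B_i\setminus\bigcup_lB_l)$. On $N_i$ we have $\zeta=\chi$. Since $m_i\ge r_i$, (10) and (11) imply
$$\sum_i\frac1{r_i}\int_{N_i}\chi\,d\mu\le C\delta .$$

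Define $\xi_\delta=\min\big(1,\min_i\operatorname{dist}(f,B_i)/r_i\big)$. It vanishes near $K$, and $|\nabla\xi_\delta|\le\sum_ir_i^{-1}1_{N_i}$ a.e. Therefore $\int\chi|\nabla\xi_\delta|\,d\mu\le C\delta$. Moreover $0\le1-\xi_\delta\le\sum_i2r_i/|f-a_i|$. By Lemma 2, $\xi_\delta\to1$ in $L^1_{loc}(D\setminus K)$ as $\delta\to0$.

The cut-offs $\eta_\delta=1-\chi(1-\xi_\delta)$ thus satisfy
$$\int_M|\nabla\eta_\delta|\,d\mu\le C\delta+\int|\nabla\chi|(1-\xi_\delta)\,d\mu\to0,$$
and they converge to $1$ a.e. along a sequence $\delta\to0$. So $K$ has zero $f$-length. ∎

**Proof of the Corollary.** Apply case (a) or (c) with $K=\{0\}$. The set $K'$ is nonempty, connected and $\mathcal H^1$-null, so it is a point. Move it to $0$ by an automorphism of $D$, and set $\phi(0)=0$. ∎

## 6. Proof of Theorem C

A weight is decreasing, and $|\omega'|$ is nonincreasing. The bound $|\omega'|\le\omega/2$ gives $e^t|\omega'(t)|\le(e^t\omega(t))'$. Hence $e^t\omega(t)$ is increasing. Splitting the following integral at $t=s$, we also obtain
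$$\int_0^\infty\min(e^{2s},e^{s+t})\,|\omega'(t)|\,dt\le2e^{2s}\omega(s)\qquad(s\ge0).\tag{12}$$

### Part 1

Assume that $f(z)\to0$ as $z\to0$. Choose $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$, $\chi=1$ near $0$, and $|f|\le1/e$ on $\operatorname{spt}\chi$. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ near $0$ and $\theta=1$ on $[1,\infty)$.

The functions $\zeta_\varepsilon=\chi\,\theta(|f|/\varepsilon)$ have compact support in $D\setminus\{0\}$ and increase to $\chi$ a.e. as $\varepsilon\to0$. If $X(y)$ is a positive multiple of $y$, then (1) gives
$$\int\zeta_\varepsilon\,LX\,d\mu\le\int|\nabla\chi|\,|X(f)|\,d\mu.\tag{13}$$

First take $X=y$. On $\operatorname{spt}\chi$ we have $LX=2+H\cdot f\ge1-|H|1_{\{|H|\ge1\}}$. Since $e^t\omega(t)\ge\omega(0)$, we have $\int_{\{|H|\ge1\}}|H|\,d\mu\le\mathcal W_\omega(f)/\omega(0)$. Thus (13) shows that $\int\chi\,d\mu<\infty$.

Next take $X=Z_{0,r}$ with $r=e^{-t}$, $t\ge0$. By Lemma 2, the right side of (13) is bounded independently of $t$. Also $k_{0,r}\ge e^{2t}/2$ where $|f|\le e^{-t}$. So (2) gives
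$$\Theta(t):=e^{2t}\int_{\{|f|\le e^{-t}\}}\chi\,d\mu\le C+2\int_{\{|H|\ge1\}}\min(|H|^2,e^t|H|)\,d\mu .$$
Multiply by $|\omega'(t)|$, integrate, and use (12):
$$\int_0^\infty\Theta\,|\omega'|\,dt\le C\omega(0)+4\mathcal W_\omega(f)<\infty .$$

Put $\tau=-\log|f|$, so that $\tau\ge1$ on $\operatorname{spt}\chi$. Fubini's theorem and the monotonicity of $|\omega'|$ give
$$\frac14\int\chi\,\frac{|\omega'(\tau)|}{|f|^2}\,d\mu\le\int\chi\int_0^\tau e^{2t}|\omega'(t)|\,dt\,d\mu=\int_0^\infty\Theta\,|\omega'|\,dt<\infty.\tag{14}$$

Let $N$ be a punctured disk about $0$ on which $\chi=1$. On $N$ define
$$\eta_j=\Big(1-\frac1j\int_0^\tau\sqrt{|\omega'(t)|}\,dt\Big)_+ .$$
Since $\int_0^\infty\sqrt{|\omega'|}\,dt=\infty$, each $\eta_j$ vanishes where $|f|$ is small. It is therefore locally Lipschitz and vanishes near $0$. Also $\eta_j\to1$ a.e., and (14) gives $\int_N|\nabla\eta_j|^2d\mu\le C/j^2$.

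Take $\phi$ and $K'$ from Lemma 1. Extend $\eta_j\circ\phi$ by zero to the open set $N'=\phi^{-1}(N)\cup K'$. By conformal invariance, the Dirichlet integrals of these functions tend to $0$. The functions tend to $1$ a.e. off $K'$, so by the Poincaré inequality they tend to $1$ in $W^{1,2}_{loc}(N')$. By (F5), $\mathcal H^1(K')=0$. Since $K'$ is nonempty and connected, it is a point. ∎

### Part 2

We join multiply covered flat annuli by bands, each of which triples the multiplicity.

**The model band.** Let $R_i(\alpha)$ be the rotation of $\mathbb R^3$ through the angle $\alpha$ about the $i$th axis. Set
$$\gamma(\beta,\theta)=R_3(-\theta)R_1(\beta)R_3(2\theta)e_1\in S^2 .$$
Then $|\partial_\theta\gamma|\ge2-1=1$, and
$$\gamma(0,\theta)=(\cos\theta,\sin\theta,0),\qquad\gamma(\pi,\theta)=\gamma(0,-3\theta).$$
Choose a smooth function $\beta(t)$ equal to $0$ for $t\le1/3$ and to $\pi$ for $t\ge2/3$. Put $\Phi(t,\theta)=e^{-t}\gamma(\beta(t),\theta)$.

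The vector $\partial_\theta\Phi$ is nonzero and orthogonal to $\gamma$, while $\partial_t\Phi\cdot\gamma=-e^{-t}$. So $\Phi$ immerses $\mathbb R\times S^1$. It is planar outside $0\le t\le1$, and its metric is uniformly comparable to $e^{-2t}(dt^2+d\theta^2)$.

**The scales.** For $j\ge0$, let $s_j$ be the length of the initial interval $\{t\ge0:\sqrt{|\omega'(t)|}>3^{-j}\}$. Write $\omega(s_j)=\int_{s_j}^\infty|\omega'|\,dt$. Summing geometric series under the integral sign gives
$$\sum_j3^{-j}s_j\le\frac32\int_0^\infty\sqrt{|\omega'|}\,dt,\qquad\sum_j3^j\omega(s_j)\le\frac32\int_0^\infty\sqrt{|\omega'|}\,dt.\tag{15}$$
Put $t_j=s_j+2^j$. Then $t_0\ge1$ and $t_{j+1}\ge t_j+1$.

**The surface.** Use the coordinates $z=e^{i\theta}/t$, $t>0$, so that $M=\{t\ge1\}$. Define
$$f=e^{-t_j}\,\Phi\big(t-t_j,\ (-3)^j\theta\big)\qquad\text{for }t_j\le t\le t_{j+1},$$
and use the formula with $j=0$ also for $t<t_0$. Consecutive formulas agree near each junction, so $f$ is a smooth immersion of $\mathbb C\setminus\{0\}$.

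Let $\kappa(t)=3^j$ on $[t_j,t_{j+1})$, and let $\kappa=1$ for $t<t_0$. Then $\kappa(t)\le t^2$ for $t\ge1$. We have
$$|f|=e^{-t},\qquad g\asymp e^{-2t}\big(dt^2+\kappa(t)^2d\theta^2\big),$$
with constants independent of $t$. It follows that $\mu(\{|f|<r\})=O(r^2\log^2r)$. Every $(t,\theta)$-derivative of $f$ of order $l$ is $O(t^{2l}e^{-t})$. Hence $f$ extends smoothly to $z=0$, with $f(0)=0$.

**Curvature.** The second fundamental form vanishes outside the bands $t_j\le t\le t_j+1$. The $j$th band has area at most $C3^je^{-2t_j}$. On it, $|A|$ and $|H|$ are at most $C_0e^{t_j}$, where $C_0\ge1$ is independent of $j$.

The function $x^2\omega(\log x)$ is increasing for $x\ge1$. So the $j$th band contributes at most $C3^j\omega(t_j)\le C3^j\omega(s_j)$ to $\mathcal W_\omega(f)$, and likewise with $|A|$ in place of $|H|$. These contributions are summable by (15).

**Conformal type.** By (15),
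$$\ell:=\int_1^\infty\frac{dt}{\kappa(t)}\le t_0+\sum_j3^{-j}t_{j+1}<\infty .$$
Let $\eta$ be a Lipschitz function equal to $1$ near $t=1$ and to $0$ for large $t$. The Cauchy–Schwarz inequality gives
$$\int_M|\nabla\eta|^2d\mu\ge c\int_0^{2\pi}\!\!\int_1^\infty\kappa\,(\partial_t\eta)^2\,dt\,d\theta\ge\frac{2\pi c}{\ell}>0 .$$
On the punctured Euclidean disk, there are functions equal to $1$ near one end and to $0$ near the other with arbitrarily small Dirichlet integral. So $(D\setminus\{0\},g)$ is not conformal to the punctured disk. ∎
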